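\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
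\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Specb}{\operatorname{Spec}_{\mathrm b}}
\newcommand{\extcup}{\mathbin{\overline\cup}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\lb}{\mathrm{lb}}
\newcommand{\rb}{\mathrm{rb}}
\newcommand{\phg}{\mathrm{phg}}
\newcommand{\CIc}{C^\infty_{\mathrm c}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\pfstep}[1]{$\bullet$\ \underline{\textit{#1}}}

\begin{document}

\title{Parametrices in the 0-calculus via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Hintz's theorem that a fully elliptic 0-pseudodifferential operator with constant boundary spectrum has left and right parametrices with polyhomogeneous Schwartz kernels on the 0-double space. Near a boundary point, we invert the operator on a Sobolev space and read off the structure of the inverse from its commutators. The argument uses only the small 0-calculus, and it yields smaller index sets.
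\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{SI}

This note contains a short proof of the main theorem of Hintz \cite{Hintz} on parametrices in the 0-calculus of Mazzeo--Melrose \cite{MM}. We take for granted the language of blow-ups and polyhomogeneous functions \cite{Grieser,MelroseMwc}, and the elementary properties of the small 0-calculus, which are recalled in Lemma~\ref{LemmaSmall}.

Let $X$ be a manifold of dimension $n\geq 1$ with nonempty boundary, not necessarily compact, and put $d=n-1$. Fix a boundary defining function $\rho$ and a b-density $\mu$, with $\rho\mu$ smooth and positive. We trivialize the 0-$\frac12$-density bundle using $(\rho^{-d}\mu)^{1/2}$. Thus operators act on functions, and in this section their Schwartz kernels are taken relative to $\rho^{-d}\mu$.

Blowing up the boundary of the diagonal in $X^2$ produces the 0-double space $X_0^2$, with left boundary $\lb$, front face $\ff$, and right boundary $\rb$. The \emph{small calculus} $\Psi_0^m(X)$ consists of the kernels on $X_0^2$ which are conormal of order $m$ to the lifted diagonal, smoothly down to $\ff$, and which vanish to infinite order at $\lb\cup\rb$. We write $\Psi_0^{-\infty,(\cE_\lb,\cE_\ff,\cE_\rb)}(X)$ and $\Psi^{-\infty,(\cE_\lb,\cE_\rb)}(X)$ for the kernels which are polyhomogeneous on $X_0^2$ and on $X^2$, respectively, with the indicated index sets. An element $(z,k)$ of an index set stands for the term $x^z(\log x)^k$, and $\N_0$ stands for $\N_0\times\{0\}$. Index sets are added componentwise, and
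\[
  \cE\extcup\cF=\cE\cup\cF\cup\{(z,k+k'+1)\colon(z,k)\in\cE,\ (z,k')\in\cF\}.
\]

In coordinates $x\geq 0$, $y\in\R^d$ near a boundary point, $P\in\Psi_0^m(X)$ takes the form
\begin{equation}
\label{EqOp}
  P u(x,y)=\Op(a)u(x,y):=\int a(x,y;s,Y)\,u(e^s x,y+x Y)\,\dd s\,\dd Y,
\end{equation}
since $x$, $y$, $s=\log(x'/x)$, $Y=(y'-y)/x$ are coordinates on $X_0^2\setminus(\lb\cup\rb)$. Its \emph{indicial family} and its \emph{reduced normal operators} are
\begin{align*}
  I(P,y,z) &= \int a(0,y;s,Y)\,e^{s z}\,\dd s\,\dd Y, && z\in\C, \\
  \hat N(P,y,\hat\eta)v(t) &= \int a(0,y;s,Y)\,e^{i t Y\cdot\hat\eta}\,v(e^s t)\,\dd s\,\dd Y, && \hat\eta\in\R^d,\ |\hat\eta|=1.
\end{align*}
The \emph{boundary spectrum} $\Specb(P,y)$ is the set of all $(z,k)\in\C\times\N_0$ for which $I(P,y,\cdot)^{-1}$ has a pole of order at least $k+1$ at $z$. These are the notions of \cite{Hintz}, where the indicial family is parameterized by $\sigma=-i z$.

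\begin{definition}[Full ellipticity]
\label{DefFull}
  An operator $P\in\Psi_0^m(X)$ with elliptic principal symbol is \emph{fully elliptic at the weight $\alpha\in\R$} if for every $y\in\pa X$,
  \begin{enumerate}
  \item $I(P,y,z)\neq 0$ when $\Re z=\alpha$;
  \item for every $\hat\eta$, the operator $\hat N(P,y,\hat\eta)$ is injective on $t^\alpha L^2(\frac{\dd t}{t})$, and its adjoint with respect to $\frac{\dd t}{t}$ is injective on $t^{-\alpha}L^2(\frac{\dd t}{t})$.
  \end{enumerate}
\end{definition}

\begin{thm}[Parametrices]
\label{ThmI}
  Let $P\in\Psi_0^m(X)$ be fully elliptic at the weight $\alpha$, with $\Specb(P,y)$ independent of $y$. Let $\nu(z)\in\N_0$ be the order of the pole of $I(P,y,\cdot)^{-1}$ at $z$. Put $\nu_\pm(z)=\nu(\pm z)$ if $\Re z>\pm\alpha$ and $\nu_\pm(z)=0$ otherwise, and define the index sets\footnote{By~\eqref{EqIndBound}, every vertical strip contains only finitely many poles.}
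  \[
    \cF_\pm := \Bigl\{(z,k)\colon k<\sum_{j\geq 0}\nu_\pm(z-j)\Bigr\},\qquad
    \cF_\ff := \N_0\extcup(\cF_++\cF_-+d).
  \]
  Then there exist $Q,Q'\in\Psi_0^{-m}(X)+\Psi_0^{-\infty,(\cF_+,\cF_\ff,\cF_-+d)}(X)$, properly supported, so that
  \[
    I-P Q\in\Psi^{-\infty,(\emptyset,\cF_-+d)}(X),\qquad
    I-Q'P\in\Psi^{-\infty,(\cF_+,\emptyset)}(X).
  \]
\end{thm}

This implies \cite[Theorem~1.5]{Hintz}, which has the same hypotheses. Indeed, let $\cE_\pm$ be the smallest index set containing $\{(z,k)\colon k<\nu_\pm(z)\}$. Hintz works with
\[
  \wh{\cE_\pm}=\cE_\pm\extcup(\cE_\pm+1)\extcup\cdots,\qquad
  \wh{\cE_\pm^\flat}=\wh{\cE_\pm}\extcup(\wh{\cE_\pm}+1)\extcup\cdots,\qquad
  \wh{\cE_\pm^\sharp}=\wh{\cE_\pm^\flat}\extcup(\wh{\cE_\pm}+1).
\]
His conclusion is obtained from ours by replacing each occurrence of $\cF_\pm$, including those in $\cF_\ff$, by one of these three sets. Extended unions add the number of terms at each exponent $z$, so all three contain $\cF_\pm$.

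The Schwartz kernel approach to such results goes back to \cite{MM} for Laplacians and to Mazzeo \cite{Mazzeo} for differential edge operators. The pseudodifferential case was treated by Lauter \cite{Lauter} (with rough parametrices) and Albin \cite{Albin}, and completed in \cite{Hintz}. There the parametrix is built by successive corrections. The main difficulty is to invert $\hat N(P,y,\hat\eta)$ within the range of the map $\hat N$; this involves a b-scattering calculus and an extended 0-double space. The remaining error is then removed using an asymptotic Neumann series and the composition theorem of the large calculus. More recently, Usula \cite{Usula} developed a symbolic 0-calculus in which the analogue of $\hat N$ is surjective by design, and which has composition theorems of its own.

Our proof needs none of these tools. We never study the kernel of $\hat N(P,y,\hat\eta)^{-1}$, and we use no Neumann series at $\ff$ and no triple space. Full ellipticity enters through one a priori estimate, which shows that near a boundary point, $P$ agrees with an invertible operator $L$ on the half space. We then prove directly that $G=L^{-1}$ has the required structure. The vector fields which test for polyhomogeneity on $X_0^2$ act on operators through commutators, and $[A,G]=-G[A,L]G$. Thus they produce products of copies of $G$ and elements of the small calculus. We count the factors of $x$ in such a product. Each one yields one tangential derivative and one order of expansion at the boundary (Proposition~\ref{PropReg}), and this single fact gives the expansions at all three faces of $X_0^2$. Finally, the local inverses are patched together.

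Several ingredients are borrowed. The use of commutators to study inverses is due to Beals \cite{Beals}; see Schrohe \cite{Schrohe} for a commutator characterization of singular Green operators, and \cite{LMN} for spectral invariance in calculi on groupoids. Lee \cite{Lee} proves Fredholm theorems for geometric operators by patching together inverses on hyperbolic space. The exchange of tangential derivatives for terms of an expansion is familiar from \cite[\S7]{Mazzeo}. The characterization of polyhomogeneity by radial vector fields is Melrose's \cite{MelrosePush,MelroseMwc}, and the formal solution at $\lb$ in the last step is standard \cite{MM,Mazzeo}.

\begin{rmk}[Size of the index sets]
  For $P=\Delta_g-\zeta(d-\zeta)$ with $g$ asymptotically hyperbolic and $\Re\zeta>\alpha=\frac d2$, we have $\cF_+=\cF_-+d=\zeta+\N_0$. Thus there are no logarithms at $\lb$ and $\rb$, in agreement with \cite{MM}, whereas $\wh{\cE_+}$ contains $(\zeta+j,j)$ for all $j\in\N_0$.
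\end{rmk}

\begin{rmk}[Systems]
  The proof never commutes two indicial families. It therefore also applies to operators between vector bundles, with the same definition of $\nu(z)$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The small 0-calculus on the half space}
\label{SC}

Let $\HH=[0,\infty)_x\times\R^d_y$, with points $w=(x,y)$, and put
\[
  \theta=x\pa_x,\qquad \pa_j=\pa_{y_j},\qquad \varrho=\frac{x}{1+x}.
\]
On $\HH$, the space $L^2$, transposes, and Schwartz kernels all refer to the density $\frac{\dd x}{x}\dd y$. A \emph{0-derivative} is a product of the vector fields $\theta$ and $x\pa_j$. The associated Sobolev spaces are denoted $H^\sigma$, $\sigma\in\R$, and $H^\infty=\bigcap_\sigma H^\sigma$. They are $x^{-d/2}$ times the usual Sobolev spaces of hyperbolic space. In particular $\CIc(\HH^\circ)$ is dense in them, and
\begin{equation}
\label{EqSob}
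  |u(w)|\lesssim x^{-d/2}\|u\|_{H^n},\qquad \|\delta_w\|_{H^{-n}}\lesssim x^{-d/2}.
\end{equation}

\subsection{Basic properties}

For $g=(s,Y)\in\R^n$, put $\la g\ra=e^{|s|}+|Y|$ and $w\cdot g=(e^s x,y+x Y)$. This is a right action of the group with law $(s,Y)(s',Y')=(s+s',Y+e^s Y')$, and it preserves $\frac{\dd x}{x}\dd y$. Let $\sD^m$ be the Fr\'echet space of distributions in $g$ which near $g=0$ are inverse Fourier transforms of symbols of order $m$, are smooth elsewhere, and are $O(\la g\ra^{-\infty})$ at infinity with all derivatives. Let $\sC$ be the algebra of smooth functions on $\HH$ with
\begin{equation}
\label{EqCoeff}
  |\pa_w^\gamma f|\leq C_\gamma(1+x)^{-|\gamma|}\qquad\text{for all}\ \gamma.
\end{equation}
We define $\Psi^m$ as the space of operators $\Op(a)$ whose \emph{coefficient} $a\colon\HH\to\sD^m$ satisfies~\eqref{EqCoeff} in every seminorm. Thus $\Psi^m$ lies in $\Psi_0^m(\HH)$ and contains its compactly supported elements. Ellipticity in $\Psi^m$ is understood uniformly in $w$. Put $\Psi=\bigcup_m\Psi^m$ and $\Psi^{-\infty}=\bigcap_m\Psi^m$.

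\begin{lemma}[Small calculus]
\label{LemmaSmall}
  \leavevmode
  \begin{enumerate}
  \item $\Psi$ is a filtered algebra containing $\sC$, $\theta$, and $x\pa_j$. Transposition and $[\pa_j,\cdot]$ preserve $\Psi^m$. The indicial family is multiplicative, and $I(A^t,y,z)=I(A,y,-z)$.
  \item The space $\varrho^l\Psi^m=\Psi^m\varrho^l$ consists of the operators whose coefficient vanishes to order $l$ at $x=0$. For $f\in\sC$, we have $[f,\varrho^l\Psi^m]\subset\varrho^{l+1}\Psi^m$.
  \item $\Op(a)\in\Psi^m$ is bounded $H^{\sigma+m}\to H^\sigma$. Its norm is controlled by the suprema over $\HH$ of finitely many $\sD^m$-seminorms of 0-derivatives of $a$.
  \item If $A\in\Psi^m$ is elliptic, there is $B\in\Psi^{-m}$ with $I-A B$, $I-B A\in\Psi^{-\infty}$. If the coefficient of $A$ is independent of $w$, then $B$ can be chosen likewise.
  \end{enumerate}
\end{lemma}
\begin{proof}
  On compact manifolds these are the standard facts about the small calculus \cite{MM}, \cite[\S3]{Mazzeo}; we explain why they are uniform on $\HH$. Pullback along $g\mapsto w\cdot g$ turns $\Op(a)$ into the ordinary ps.d.o.\ $v\mapsto\int a(w\cdot g;g')v(g g')\,\dd g'$. As functions of $w$, the coefficient $a(w\cdot g;\cdot)$ and its $g$-derivatives satisfy~\eqref{EqCoeff}, with constants polynomial in $\la g\ra$. For coefficients supported in a fixed compact set of the group, the Euclidean calculus with parameter $w$ therefore gives composition, transposition, and parametrices. Boundedness follows by summing Euclidean estimates over hyperbolic unit balls. The remaining part of a coefficient is smooth, and its rapid decay absorbs the polynomial growth.

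  Boundary points are fixed by the action, so freezing coefficients at such a point respects products and transposes. This gives the claims about indicial families and constant coefficients. For (2), note that $\Op(a)f=\Op(f(w\cdot g)a)$.
\end{proof}

We shall also use a cruder estimate. An element of $\sD^m$ is a finite sum of derivatives of rapidly decreasing continuous functions, which depend on it continuously and linearly. Moreover, $g$-derivatives of $u(w\cdot g)$ are 0-derivatives of $u$ at $w\cdot g$, up to powers of $e^{-s}$. Integrals like~\eqref{EqOp} can thus be bounded in $L^2$, with a loss of finitely many 0-derivatives, by integrating by parts and applying Minkowski's inequality.

The number $I(A,y,z)$ is the Fourier transform of $e^{s\Re z}a(0,y;\cdot)\in\sD^m$ at $(-\Im z,0)$, and the factor $e^{s\Re z}$ does not change the principal symbol. Hence $I(A,y,z)$ is entire in $z$, and in every vertical strip we have, uniformly in $y$,
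\begin{equation}
\label{EqIndBound}
\begin{split}
  |\pa_y^\beta I(A,y,z)| &\lesssim (1+|z|)^m, \\
  |I(A,y,z)^{-1}| &\lesssim |z|^{-m}\quad\text{if $A$ is elliptic and $|z|$ is large.}
\end{split}
\end{equation}
The operators with vanishing indicial family form a two-sided ideal
\[
  \cI:=\{A\in\Psi\colon I(A,y,z)=0\ \text{for all}\ y,z\}.
\]
It contains $\varrho$, $\varrho\pa_j$, and $[\theta,\Psi]$, and it is preserved by transposition and by $[\pa_j,\cdot]$.

\subsection{Expansions at the boundary}

Let
\[
  \cB:=\{u\colon\theta^l u\in L^2\ \text{for all}\ l\in\N_0\}\supset H^\infty.
\]
A function $h(y,z)$ which is polynomially bounded on $\Re z=0$ defines an operator $h(y,\theta)$ on $\cB$, which multiplies the Mellin transform $\int_0^\infty x^{-z}u\,\frac{\dd x}{x}$ by $h$. (Such bounds are always uniform in $y$.) By the Paley--Wiener theorem,
\begin{equation}
\label{EqPW}
  h(y,\theta)\colon\cB\cap x^k\cB\to\cB\cap x^k\cB
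\end{equation}
if $h$ is holomorphic and polynomially bounded on $0\leq\Re z\leq k$. We abbreviate $I(A)=I(A,y,\theta)$.

\begin{lemma}[Taylor expansion]
\label{LemmaTaylor}
  Let $A\in\Psi$. There are functions $h_{l\beta}(y,z)$, entire in $z$ and polynomially bounded in vertical strips together with their $y$-derivatives, with the following property. If $k\geq 1$ and $\pa_y^\beta u\in H^\infty$ for $|\beta|\leq k$, then
  \begin{equation}
  \label{EqTaylor}
    A u-I(A)u-\sum_{l=1}^{k-1}\sum_{|\beta|\leq l}x^l h_{l\beta}(y,\theta)\pa_y^\beta u\in x^k\cB.
  \end{equation}
\end{lemma}
\begin{proof}
  Apply Taylor's formula on $[0,1]$ to
  \[
    \lambda\mapsto\int a(\lambda x,y;s,Y)\,u(e^s x,y+\lambda x Y)\,\dd s\,\dd Y.
  \]
  The $l$-th derivative is $x^l$ times a linear combination of the integrals
  \[
    \int Y^\beta(\pa_x^{l-|\beta|}a)(\lambda x,y;s,Y)\,(\pa_y^\beta u)(e^s x,y+\lambda x Y)\,\dd s\,\dd Y,\qquad |\beta|\leq l.
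  \]
  For $l\leq k$, these are bounded in $\cB$, uniformly in $\lambda$, by integration by parts and Minkowski's inequality. At $\lambda=0$ they equal $h(y,\theta)\pa_y^\beta u$, where $h$ is the indicial family of $\Op(Y^\beta\pa_x^{l-|\beta|}a)$.
\end{proof}

\begin{cor}[Action on polyhomogeneous functions]
\label{CorPhg}
  Let $A\in\Psi_0^m(X)$ and $\Re\cE>0$. Then $A$ maps the elements of $\cA_\phg^\cE(X)$ with compact support in a chart continuously to $\cA_\phg^\cE(X)$. It acts on their expansions by the formal series in~\eqref{EqTaylor}, where $h(y,\theta)\pa_z^j x^z=\pa_z^j(h(y,z)x^z)$.
\end{cor}
\begin{proof}
  Away from $\supp u$, the function $A u$ vanishes to infinite order at $\pa X$, so we may assume $A\in\Psi$. Then~\eqref{EqTaylor} holds for all $k$, and it can be differentiated in $y$ since $[\pa_j,\Op(a)]=\Op(\pa_j a)$. The expansion of a function is given by the poles of its Mellin transform, on which each $h_{l\beta}$ acts as stated.
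\end{proof}

We call a nonzero polynomial $b$ \emph{subordinate} to the index set $\cE$ if $(z,k)\in\cE$ whenever $b$ has a zero of order $k+1$ at $z$.

\begin{lemma}[Test for polyhomogeneity]
\label{LemmaTest}
  Consider a chart of a manifold with corners, with boundary defining coordinates $t_1,\ldots,t_p$. Suppose that $u$ and all its b-derivatives are $O(\omega)$, where $\omega=(t_1\cdots t_p)^{-C}$ for a fixed $C$. Suppose that for all $i$ and $k$ there is a polynomial $b$ subordinate to $\cE_i$ with
  \[
    |b(t_i\pa_{t_i})u|\lesssim t_i^k\omega.
  \]
  Then $u$ is polyhomogeneous with index sets $\cE_1,\ldots,\cE_p$.
\end{lemma}
\begin{proof}
  Replace the $t_j$ by $\log t_j$, and use $\|f\|_{C^l}^2\lesssim\|f\|_{C^0}\|f\|_{C^{2 l}}$ on cubes of fixed size. This shows that every b-derivative of $b(t_i\pa_{t_i})u$ is $O(t_i^{k/2}\omega)$. For any $M$ we can thus find $b_i$ subordinate to $\cE_i$ so that $\prod_i b_i(t_i\pa_{t_i})u$ is $O((t_1\cdots t_p)^M)$ with all b-derivatives. Integrating these Euler equations in one variable after the other gives the expansions; cf.\ \cite[Proposition~4.14.2]{MelroseMwc}.
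\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the parametrices}
\label{SP}

Let $P$ be as in Theorem~\ref{ThmI}. The operator $\rho^{-\alpha}P\rho^\alpha\in\Psi_0^m(X)$ has indicial family $I(P,y,z+\alpha)$ and reduced normal operators $t^{-\alpha}\hat N(P,y,\hat\eta)t^\alpha$. Conjugating back shifts the index sets at $\lb$, $\ff$, $\rb$ by $\alpha$, $0$, $-\alpha$. We may therefore assume $\alpha=0$.

From now on, kernels on $X$ are taken relative to $\mu$. This divides them by $\rho^d$ in the right factor, so the index sets to be proved for $Q$ and $Q'$ become
\begin{equation}
\label{EqTarget}
  \bigl(\cF_+,\ (\N_0-d)\extcup(\cF_++\cF_-),\ \cF_-\bigr),
\end{equation}
and those for the errors become $(\emptyset,\cF_-)$ and $(\cF_+,\emptyset)$. The transpose $P^t$ with respect to $\mu$ has indicial family $I(P,y,-z)$ and reduced normal operators $\hat N(P,y,-\hat\eta)^t$. It thus satisfies the same hypotheses as $P$, with $\cF_+$ and $\cF_-$ interchanged, and it suffices to construct $Q$.

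\subsection{An invertible model}

\begin{prop}[Local model]
\label{PropModel}
  Every point of $\pa X$ has a coordinate neighborhood $U\subset\HH$ for which there is an elliptic $L\in\Psi^m$ with the following properties.
  \begin{enumerate}
  \item The kernels of $L$ and $P$ agree on $U\times U$.
  \item $\Specb(L,y)=\Specb(P)$ for all $y\in\R^d$, and $I(L,y,z)$ is independent of $y$ for large $|y|$.
  \item $L\colon H^{\sigma+m}\to H^\sigma$ is invertible for all $\sigma$. Its inverse $G$ satisfies
  \begin{equation}
  \label{EqG}
    G=B+B S+S'G S,\qquad B\in\Psi^{-m},\quad S,S'\in\Psi^{-\infty}.
  \end{equation}
  \end{enumerate}
\end{prop}
\begin{proof}
  Center the coordinates at the given point, write $P=\Op(a)$ near it, and let $N=\Op(a(0;\cdot))\in\Psi^m$ be the normal operator. The Fourier transform in $y$ turns an operator $A=\Op(a_0)$ with constant coefficient into the family
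  \[
    A_\eta v(x)=\int a_0(s,Y)\,e^{i x Y\cdot\eta}\,v(e^s x)\,\dd s\,\dd Y,\qquad\eta\in\R^d.
  \]
  In particular $N_0=I(P,0,\theta)$, and $N_\eta=\hat N(P,0,\eta)$ for $|\eta|=1$.

  \pfstep{(1) An estimate on the half line.} Let $\fh$ be the Fr\'echet space defined by the norms $\|v\|_M=\sum_{j+l\leq M}\|x^j\theta^l v\|_{L^2(\dd x/x)}$. We claim that for some $M$,
  \begin{equation}
  \label{EqHalfLine}
    \|v\|_0\lesssim\|N_\eta v\|_M,\qquad v\in\fh,\ |\eta|=1.
  \end{equation}
  By integration by parts and Minkowski's inequality, $(\eta,v)\mapsto A_\eta v$ is continuous $\R^d\times\fh\to\fh$. The same is then true for $C_\eta$ in
  \[
    N_\eta v=N_0 v+C_\eta(x v),\qquad C_\eta:=\int_0^1\Op\bigl(i(Y\cdot\eta)e^{-s}a(0;\cdot)\bigr)_{\lambda\eta}\,\dd\lambda.
  \]
  If $A\in\Psi^{-\infty}$, then $A_\eta\colon L^2\to\fh$ is bounded uniformly for $|\eta|=1$, since the Fourier transform of $a_0$ in $Y$ is smooth and rapidly decreasing.

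  If~\eqref{EqHalfLine} fails for all $M$, there are unit vectors $\eta_i\to\eta$ and $v_i\in\fh$ with $\|v_i\|_0=1$ and $N_{\eta_i}v_i\to 0$ in $\fh$. Applying a constant coefficient parametrix of $N$ shows that $v_i$ is bounded in $\fh$. A subsequence thus converges in $C^\infty((0,\infty))$ to some $v\in\fh$. Then $x v_i\to x v$ in $\fh$, since the tails at $0$ and $\infty$ are uniformly small. Therefore $N_0 v_i\to-C_\eta(x v)$ in $\fh$. As $I(P,0,z)^{-1}$ is polynomially bounded on $\Re z=0$, we get $\theta^l v_i\to\theta^l v$ in $L^2$ for all $l$. Hence $\|v\|_0=1$ and $N_\eta v=0$, which contradicts Definition~\ref{DefFull}.

  \pfstep{(2) Inverting $N$.} A dilation conjugates $N_\eta$ to $N_{\eta/|\eta|}$ and $x|\eta|$ to $x$. By Plancherel's theorem, \eqref{EqHalfLine} thus gives $\|u\|_{L^2}\lesssim\|N u\|_{H^M}$ for $u\in\CIc(\HH^\circ)$. (If $d=0$, then $N=N_0$, and this estimate is immediate.) Ellipticity improves it to
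  \[
    \|u\|_{H^{M+m}}\lesssim\|N u\|_{H^M}.
  \]
  The same argument applies to $N^t$. Elements of the kernel of $N^t$ on $H^{-M}$ lie in $H^\infty$ by ellipticity, and hence vanish. So $N\colon H^{M+m}\to H^M$ is invertible.

  \pfstep{(3) Perturbation.} Fix $\chi_0\in\CIc(\HH;[0,1])$ equal to $1$ near $0$, and set
  \[
    \kappa(w)=\chi_0(w/\eps)w,\qquad L=\Op(a\circ\kappa).
  \]
  The map $\kappa$ is the identity near $0$, has compact support, and preserves $\pa\HH$. This gives (1) and (2). Since 0-derivatives are dilation invariant, $\kappa$ and all its 0-derivatives are $O(\eps)$. For small $\eps$, the operator $L$ is thus elliptic, and by Lemma~\ref{LemmaSmall}(3) it has an inverse $G\colon H^M\to H^{M+m}$. Choose a parametrix $B$ with $L B=I-S$ and $B L=I-S'$. Then $G=B+G S=B+S'G$, which gives~\eqref{EqG}. The right hand side of~\eqref{EqG} is bounded $H^\sigma\to H^{\sigma+m}$ for every $\sigma$, and it inverts $L$ by density.
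\end{proof}

We now fix $L$ and $G$. Apart from ellipticity, our analysis of $G$ uses only properties (2) and (3). It therefore applies equally to $L^t$, with $\cF_+$ and $\cF_-$ interchanged.

\subsection{Commutators}

Conjugating $L$ and $G$ by the translation $y\mapsto y+\tau$ gives mutually inverse families $L^\tau$ and $G^\tau$, which are smooth in $\tau$ in operator norm. Denote their Taylor coefficients at $\tau=0$ by $L_\beta\in\Psi^m$ and $G_\beta\colon H^\sigma\to H^{\sigma+m}$; thus $G_0=G$. Then
\begin{equation}
\label{EqCommG}
  [\pa_j,G_\beta]=(\beta_j+1)G_{\beta+e_j},\qquad
  [A,G_\beta]=-\sum_{\gamma+\gamma'+\gamma''=\beta}G_\gamma[A,L_{\gamma'}]G_{\gamma''}\quad(A\in\Psi).
\end{equation}
The first identity holds on all $u$ with $u,\pa_j u\in H^\sigma$, as $\pa_j$ generates translations. The second is the Taylor expansion of $[A,G^\tau]=-G^\tau[A,L^\tau]G^\tau$.

\begin{definition}[Words]
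\label{DefWord}
  A \emph{word of weight $k\in\N_0$} and length $p\geq 0$ is a product
  \begin{equation}
  \label{EqWord}
    W=A_0 G_{\beta_1}A_1\cdots G_{\beta_p}A_p,\qquad A_i\in\varrho^{k_i}\Psi,\quad k_i\in\N_0,\quad k_0+\cdots+k_p=k,
  \end{equation}
  whose inner factors $A_1,\ldots,A_{p-1}$ lie in $\cI$. The span of these words is denoted $\cW_k$. The words with $A_0,A_p\in\Psi^{-\infty}$ span the subspace $\cW_k^{-\infty}$.
\end{definition}

Both spaces decrease with $k$, and multiplication by $\varrho^l\Psi$ on either side raises the weight by $l$. The transpose of a word for $L$ is a word for $L^t$ of the same weight. The condition on the inner factors is what will prevent logarithms from accumulating.

Fix $\chi,f_1,\ldots,f_d\in\CIc(\HH)$ with $f_j=y_j$ near $\supp\chi$, and define
\[
  \Theta W:=\chi\Bigl([\theta,W]+\sum_j[f_j,W]\pa_j\Bigr).
\]
With $y_j$ in place of $f_j$, the expression in parentheses acts on the kernel of $W$ as $V+d$, where
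\begin{equation}
\label{EqV}
  V=x\pa_x+x'\pa_{x'}+(y'-y)\cdot\pa_{y'}
\end{equation}
is the radial vector field at the front face.

\begin{lemma}[Operations on words]
\label{LemmaWords}
  Let $f\in\sC$. The following inclusions hold, and so do their analogues for the spaces $\cW_k^{-\infty}$.
  \begin{enumerate}
  \item $[\pa_j,\cW_k]\subset\cW_k$ and $[f,\cW_k]\subset\cW_{k+1}$.
  \item $\pa_j\cW_{k+1}\subset\cW_k$ and $\cW_{k+1}\pa_j\subset\cW_k$.
  \item $(\Theta-k\chi)\cW_k\subset\cW_{k+1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In all the computations below, outer factors of order $-\infty$ remain of order $-\infty$. Part (1) follows from the Leibniz rule, \eqref{EqCommG}, and Lemma~\ref{LemmaSmall}(2); the new inner factors $[f,L_{\gamma'}]$ lie in $\varrho\Psi\subset\cI$. For (2), commute $\pa_j$ as in (1) until it stands next to a factor $A_i$ with $k_i\geq 1$. Since $\varrho\pa_j\in\cI$, both $\pa_j A_i$ and $A_i\pa_j$ lie in $\cI\cap\varrho^{k_i-1}\Psi$.

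  For (3), consider first $A=\Op(a)\in\varrho^l\Psi$, with kernel $x^{-d}a(x,y;\log\frac{x'}{x},\frac{y'-y}{x})$. Applying $V+d$ replaces $a$ by $\theta a$. Thus the kernel of $\Theta A-\chi\Op(\theta a)\in\Psi$ vanishes near the diagonal of $\HH^2$, and its coefficient vanishes to infinite order at $x=0$. As $\theta a-l a$ vanishes to order $l+1$, we obtain
  \begin{equation}
  \label{EqThetaA}
    \Theta A-l\chi A\in\varrho^{l+1}\Psi.
  \end{equation}
  Now let $W$ be the word~\eqref{EqWord}. By the Leibniz rule and~\eqref{EqCommG}, there is a finite list of triples $(W',A,W'')$ so that $[D,W]=\sum W'[D,A]W''$ for all $D\in\Psi$. For each $i$ there is one triple with $A=A_i$ and $W=W'A W''$; for it we put $l=k_i$. In the other triples, $A=-L_{\gamma'}$ stands between $G_\gamma$ and $G_{\gamma''}$, and we put $l=0$. Thus
  \[
    \Theta W=\sum\chi W'\Bigl([\theta,A]W''+\sum_j[f_j,A]W''\pa_j\Bigr).
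  \]
  Move $\pa_j$ to the left of $W''$. Since $[f_j,A]\in\varrho^{l+1}\Psi$, the resulting commutator terms have weight $k+1$. The middle factor is now $[\theta,A]+\sum_j[f_j,A]\pa_j\in\cI\cap\varrho^l\Psi$. Moving $\chi$ to the right of $W'$ again produces commutator terms of weight $k+1$. Modulo $\cW_{k+1}$, we therefore get from~\eqref{EqThetaA}
  \[
    \Theta W\equiv\sum W'(\Theta A)W''\equiv\sum l\,W'\chi A W''\equiv(k_0+\cdots+k_p)\chi W. \qedhere
  \]
\end{proof}

\subsection{Boundary regularity}

By Lemma~\ref{LemmaWords}(2), a word of weight $k$ gains $k$ tangential derivatives. We now use the indicial family to convert them into an expansion to order $k$.

\begin{prop}[Regularity of words]
\label{PropReg}
  For every $k\in\N_0$ there is a polynomial $b_k^+$, subordinate to $\cF_+$, so that $b_k^+(\theta)W u\in x^k\cB$ for all $W\in\cW_k$ and $u\in H^\infty$.
\end{prop}
\begin{proof}
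  Fix $M\in\N$; we treat all $k\leq M$. Let
  \[
    c(z)=\prod_{0<\Re\zeta\leq M}(z-\zeta)^{\nu(\zeta)},\qquad b_k(z)=c(z)c(z-1)\cdots c(z-k+1),\qquad b_0=1.
  \]
  Then $b_k$ is subordinate to $\cF_+$. Define
  \[
    \cX_k=\{v\in\cB\colon b_k(\theta)v\in x^k\cB\},\qquad
    \cY_k=\{v\in\cB\colon b_{k-1}(\theta-1)v\in x^k\cB\}\quad(k\geq 1).
  \]
  We have $\cY_k\subset\cX_k$ since $b_k(z)=c(z)b_{k-1}(z-1)$. By~\eqref{EqPW}, both spaces are preserved by the operators $I(A)$ and $h_{l\beta}(y,\theta)$ of Lemma~\ref{LemmaTaylor}. For $1\leq l\leq k$, the polynomial $b_{k-l}(z)$ divides $b_{k-1}(z+l-1)$, so
  \begin{equation}
  \label{EqShift}
    b_{k-1}(\theta-1)\,x^l\cX_{k-l}\subset x^k\cB.
  \end{equation}

  Since the boundary spectrum is constant, $c(z)I(L,y,z)^{-1}$ is holomorphic on $0\leq\Re z\leq M$, and by Cauchy's formula it is smooth in $y$. Its $y$-derivatives are polynomially bounded there by~\eqref{EqIndBound}. Let $J_\beta$ be the operator on $\cB$ defined by the function $\frac{1}{\beta!}\pa_y^\beta(I(L,y,z)^{-1})$. Applying~\eqref{EqPW} to $c(\theta)J_\beta$ gives
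  \begin{equation}
  \label{EqJ}
    J_\beta\colon\cY_k\to\cX_k.
  \end{equation}
  On $H^\infty$ we have $G=J_0-J_0(L-I(L))G$. Conjugating by translations and taking Taylor coefficients, we get
  \begin{equation}
  \label{EqGJ}
    G_\beta=J_\beta-\sum_{\gamma+\gamma'+\gamma''=\beta}J_\gamma\bigl(L_{\gamma'}-I(L_{\gamma'})\bigr)G_{\gamma''}.
  \end{equation}

  We prove $\cW_k H^\infty\subset\cX_k$ by induction on $k$, the case $k=0$ being trivial. Let $k\geq 1$ and $v\in\cW_k H^\infty$. For $1\leq l\leq k$ and $|\beta|\leq l$, Lemma~\ref{LemmaWords}(2) and the inductive hypothesis give $\pa_y^\beta v\in\cW_{k-l}H^\infty\subset H^\infty\cap\cX_{k-l}$. By Lemma~\ref{LemmaTaylor} and~\eqref{EqShift}, therefore,
  \begin{equation}
  \label{EqModY}
    (A-I(A))\,\cW_k H^\infty\subset\cY_k\qquad\text{for all}\ A\in\Psi.
  \end{equation}

  Let $W$ be as in~\eqref{EqWord} and $u\in H^\infty$. We show by a second induction, on the length of $W$, that
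  \[
    W u\in\cX_k,\qquad\text{and}\quad W u\in\cY_k\ \ \text{if}\ A_0\in\cI.
  \]
  If $k_0\geq 1$, which includes the case of length $0$, then $W\in x\cW_{k-1}$, and $W u\in\cY_k$ by~\eqref{EqShift}. If $k_0=0$, write $W=A_0 G_\beta W'$. The shorter word $W'$ has weight $k$. Its first factor lies in $\cI$, since it is either an inner factor of $W$ or an element of $\varrho^k\Psi$. Hence $W'u\in\cY_k$. As $G_{\gamma''}W'\in\cW_k$, it follows from \eqref{EqJ}--\eqref{EqModY} that $v:=G_\beta W'u\in\cX_k$. By~\eqref{EqModY} once more, $W u\in I(A_0)v+\cY_k$, which proves both assertions.
\end{proof}

Let $b_k^-$ denote the corresponding polynomials for $L^t$; they are subordinate to $\cF_-$.

\begin{cor}[Pointwise bounds]
\label{CorPointwise}
  The kernel $K$ of $W\in\cW_0^{-\infty}$ is smooth in the interior of $\HH^2$, and $|K|\lesssim(x x')^{-d/2}$. If $W\in\cW_{k+n}^{-\infty}$, then, with $\theta'=x'\pa_{x'}$,
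  \[
    |b_k^+(\theta)K|\lesssim x^k x'^{\,-d/2},\qquad |b_k^-(\theta')K|\lesssim x'^{\,k}x^{-d/2}.
  \]
\end{cor}
\begin{proof}
  The first part follows from~\eqref{EqSob}, since $W$ maps every $H^\sigma$ to $H^\infty$. Let $W\in\cW_{k+n}^{-\infty}$. For $|\beta|\leq n$, the operator $\pa_y^\beta W\in\cW_k^{-\infty}$ is a sum of products $W'A$ with $W'\in\cW_k$ and $A\in\Psi^{-\infty}$. By Proposition~\ref{PropReg}, $x^{-k}b_k^+(\theta)W$ thus maps $H^{-n}$ into the standard Sobolev space of order $n$ in the variables $(\log x,y)\in\R^n$, which embeds into $L^\infty$. This map is bounded by the closed graph theorem. Applying it to $\delta_{w'}$ gives the first bound. The second is the first for $W^t$.
\end{proof}

\subsection{The Schwartz kernel of the inverse}

By~\eqref{EqG}, $G$ differs from an element of $\Psi^{-m}$ by $S'G S\in\cW_0^{-\infty}$. Its structure is therefore given by the following result.

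\begin{prop}[Polyhomogeneity]
\label{PropKernel}
  The kernel $K$ of any element of $\cW_0^{-\infty}$ is polyhomogeneous on $\HH_0^2$ with the index sets~\eqref{EqTarget}.
\end{prop}
\begin{proof}
  Let $\Omega\subset\HH$ be bounded and open, and take $\chi=1$ on $\Omega$. Let $\cK_k$ be the space of kernels of elements of $\cW_k^{-\infty}$, restricted to $\Omega^2$. We use the coordinates $x$, $x'$, $v=y'-y$, $y$. The operations $W\mapsto[\pa_j,W]$, $-[f_j,W]$, $-W\pa_j$, $\Theta W$ act on these kernels as $\pa_{y_j}$, $v_j$, $\pa_{v_j}$, $V+d$, respectively. By Lemma~\ref{LemmaWords},
  \begin{equation}
  \label{EqK}
  \begin{aligned}
    \theta,\ \theta',\ \pa_{y_j}&\colon\cK_k\to\cK_k, \\
    x,\ x',\ v_j,\ V+d-k&\colon\cK_k\to\cK_{k+1}, \\
    \pa_{v_j}&\colon\cK_{k+1}\to\cK_k.
  \end{aligned}
  \end{equation}
  The space $\HH_0^2$ is covered by projective charts. In each of them, one of the functions $x,x',\pm v_j$ serves as the defining function $r$ of $\ff$, and the other coordinates are $y$ and the quotients by $r$ of the remaining entries of $(x,x',v)$. We check the hypotheses of Lemma~\ref{LemmaTest} on bounded parts of these charts.

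  \pfstep{Conormality.} The vector fields $\theta$, $\theta'$, $\pa_{y_j}$, $x\pa_{v_j}$, $x'\pa_{v_j}$, and $v_i\pa_{v_j}=\pa_{v_j}v_i-\delta_{i j}$ span the b-vector fields on $\HH_0^2$ over the smooth functions. They preserve every $\cK_k$ by~\eqref{EqK}. By Corollary~\ref{CorPointwise}, all b-derivatives of $K$ are thus $O((x x')^{-d/2})$.

  \pfstep{The faces $\lb$ and $\rb$.} In a chart which meets $\lb$, the function $r$ is one of $x',\pm v_j$. Then $t=x/r$ defines $\lb$, and $t\pa_t=\theta$ commutes with $r$. Since $r^{k+n}K\in\cK_{k+n}$, Corollary~\ref{CorPointwise} gives
  \[
    |b_k^+(t\pa_t)K|\lesssim t^k\,r^{-n}x'^{\,-d/2},
  \]
  as required. The face $\rb$ is treated in the same way, using $b_k^-(\theta')$.

  \pfstep{The front face.} In every chart, $r\pa_r=V=\theta+\theta'+Z$, where $Z=v\cdot\pa_v$. The three summands commute and preserve $\cK_{k+n}$. Put $b_k^0(z)=z(z-1)\cdots(z-k+1)$, so that $b_k^0(Z)=\sum_{|\gamma|=k}\frac{k!}{\gamma!}v^\gamma\pa_v^\gamma$. We have $x,x',|v|\lesssim r$. By Corollary~\ref{CorPointwise} and~\eqref{EqK}, each of the operators
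  \begin{equation}
  \label{EqGen}
    b_k^+(\theta),\qquad b_k^-(\theta'),\qquad b_k^0(Z)
  \end{equation}
  therefore maps $\cK_{k+n}$ to functions of size $O(r^k(x x')^{-d/2})$. So does every element of the ideal which they generate in the polynomial ring $\C[\theta,\theta',Z]$.

  The quotient by this ideal is finite dimensional. Let $b$ be the minimal polynomial of $V=\theta+\theta'+Z$ acting on it. On a joint generalized eigenspace we have
  \[
    (\theta-z)^{l+1}=0,\qquad(\theta'-z')^{l'+1}=0,\qquad Z=j
  \]
  for some $(z,l)\in\cF_+$, $(z',l')\in\cF_-$, $j\in\N_0$, and hence $(V-z-z'-j)^{l+l'+1}=0$. Thus $b$ is subordinate to $\cF_++\cF_-$.

  The polynomial $q(z)=\prod_{j=0}^{k+n-1}(z+d-j)$ is subordinate to $\N_0-d$, and $q(V)K\in\cK_{k+n}$ by~\eqref{EqK}. Since $b(V)$ lies in the ideal generated by~\eqref{EqGen}, we conclude that
  \[
    |b(r\pa_r)q(r\pa_r)K|\lesssim r^k(x x')^{-d/2}.
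  \]
  The product $b q$ is subordinate to $(\N_0-d)\extcup(\cF_++\cF_-)$, and Lemma~\ref{LemmaTest} applies.
\end{proof}

\begin{proof}[End of proof of Theorem~\textup{\ref{ThmI}}]
  Choose a locally finite cover of $X$ by relatively compact open sets $U$, each of which either lies in $X^\circ$ or is as in Proposition~\ref{PropModel}. Given $\psi\in\CIc(U)$, it suffices to find $Q_\psi$ in the required class, with kernel compactly supported in $U\times U$, so that
  \begin{equation}
  \label{EqGoal}
    P Q_\psi-\psi\in\cA_\phg^{(\emptyset,\cF_-)}(X^2).
  \end{equation}
  Indeed, we then sum over a partition of unity. If $U\subset X^\circ$, the ordinary elliptic parametrix provides $Q_\psi$. Otherwise, choose $\phi_0,\phi,\phi_1\in\CIc(U)$ so that in the list $\psi,\phi_0,\phi,\phi_1$, each function equals $1$ near the support of its predecessor. By~\eqref{EqG} and Proposition~\ref{PropKernel}, $\phi G\psi$ lies in the required class.

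  \pfstep{The cutoff error.} We have $E:=P\phi G\psi-\psi=(P\phi-\phi L)G\psi$. Inserting $1=(\phi_1-\phi_0)+\phi_0+(1-\phi_1)$ in front of $G$ gives
  \[
    E=[P,\phi](\phi_1-\phi_0)G\psi+T G\psi,\qquad T:=(1-\phi)P\phi_0-\phi L(1-\phi_1).
  \]
  The kernel of $(\phi_1-\phi_0)G\psi$ is supported away from the diagonal, so it lies in $\cA_\phg^{(\cF_+,\cF_-)}(X^2)$. Moreover, $[P,\phi]\in\rho\Psi_0^m(X)$. By Corollary~\ref{CorPhg}, with $w'$ as a parameter, the first term of $E$ has the index sets $(\cF_++1,\cF_-)$.

  The kernel of $T$ on $X\times\HH$ is smooth, and it vanishes to infinite order at both boundaries and as $|w'|\to\infty$. (For the second summand, note that $\la g\ra\gtrsim(1+|w'|)/x$ and $\la g\ra\geq x/x'$ on its support.) Thus $w\mapsto T(w,\cdot)$ is a smooth map from $X$ to $\bigcap_k\varrho^k H^\infty$ which vanishes to infinite order at $\pa X$. Now $G^t\varrho^k$ is a word of weight $k$ for $L^t$. By Lemma~\ref{LemmaWords}(2), Proposition~\ref{PropReg}, and Lemma~\ref{LemmaTest}, $G^t$ therefore maps $\bigcap_k\varrho^k H^\infty$ to $\cA_\phg^{\cF_-}(\HH)$, continuously by the closed graph theorem. Hence the kernel $\psi(w')(G^t T(w,\cdot))(w')$ of $T G\psi$ has the index sets $(\emptyset,\cF_-)$. Altogether,
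  \[
    E\in\cA_\phg^{(\cF_++1,\cF_-)}(X^2).
  \]

  \pfstep{Removing the expansion at the left boundary.} Let $x^z(\log x)^l e(y,w')$, with $(z,l)\in\cF_++1$, be a term in the expansion of $E$. The function
  \[
    F_{z,l}=\operatorname*{Res}_{\zeta=z}\ \frac{l!\,x^\zeta}{(\zeta-z)^{l+1}}\,I(P,y,\zeta)^{-1}e(y,w')
  \]
  solves $I(P)F_{z,l}=x^z(\log x)^l e$. It is $x^z$ times a polynomial in $\log x$ of degree at most
  \[
    l+\nu_+(z)<\sum_{j\geq 0}\nu_+(z-j),
  \]
  so its terms belong to $\cF_+$. Its coefficients are smooth in $y$ and have index set $\cF_-$ in $w'$. By Corollary~\ref{CorPhg}, the remaining terms of the formal series $P F_{z,l}$ belong to $\cF_++1$ and have exponents in $z+1+\N_0$. We can thus remove all terms of $E$ in the order of increasing $\Re z$, without enlarging supports in $(y,w')$.

  Borel's lemma now gives $F\in\cA_\phg^{(\cF_+,\cF_-)}(X^2)$, compactly supported in $U\times U$, with $E-P F\in\cA_\phg^{(\emptyset,\cF_-)}(X^2)$. The lift of $F$ to $X_0^2$ has the index sets $(\cF_+,\cF_++\cF_-,\cF_-)$, which are contained in~\eqref{EqTarget}. Hence $Q_\psi=\phi G\psi-F$ lies in the required class and satisfies~\eqref{EqGoal}.
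\end{proof}

\end{document}
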